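# Dominance Instead of Minimax: A Short Proof That Censorship Is Robustly Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform discloses information to a user who follows logit quantal response, without knowing how rational the user is. Feng, Ho, Tang, and Wei (2026) prove that a censorship policy is optimal under each of three criteria: maximin ratio, maximin payoff, and minimax regret. Their proof combines two minimax arguments, a characterization theorem from linear persuasion, a single-peakedness lemma, and a passage to the limit. We give a proof whose only substantive tool is Jensen's inequality, applied twice. Given any policy, take the censorship that leaves a fully rational user exactly as well off. This censorship is weakly better for the platform at every rationality level simultaneously. The theorem follows for all three criteria at once, and for any set of rationality levels. We also give short proofs of the two other theorems of that paper: the description of the optimum at a known rationality level, and the tight guarantees of 50% and approximately 89.96%.

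## 1. Introduction

A platform that wants a user to accept an offer can choose how much to say about its quality. Bayesian persuasion (Kamenica and Gentzkow, 2011) models this choice as a commitment to a signaling scheme. One especially simple scheme is *censorship*, which gives the best offers a common label and describes the others exactly.

Feng, Ho, Tang, and Wei (2026), henceforth FHTW, study this problem for a user who follows logit quantal response (McKelvey and Palfrey, 1995) with an unknown rationality level $\beta$. Their main structural result, their Theorem 2, says that some censorship is optimal under each of three worst-case criteria. The apparent difficulty is that different levels call for different cutoffs. The platform might therefore hedge by randomizing over cutoffs, and the resulting scheme is not a censorship.

FHTW overcome this difficulty by solving a zero-sum game. They truncate the range of $\beta$, let an adversary randomize over it, and exchange the order of optimization. They identify the platform's best response through a theorem of Kolotilin, Mylovanov, and Zapechelnyuk (2022). They then prove that the averaged objective is single-peaked in the pooled mass, which permits a second exchange by Sion's (1958) theorem. Finally, they remove the truncation and treat $\beta=\infty$ separately. This prompts the following question.

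> **(Question)** *Can an arbitrary scheme be turned directly into a censorship that is at least as good, without reference to the rationality level or the robustness criterion?*

### 1.1 Our Contributions and Techniques

The answer is yes, and the censorship is determined by one linear statistic of the given scheme.

**Robust optimality from dominance.** Let $X$ be the posterior mean under a scheme, with $X\le 0$ meaning that the user weakly prefers to accept. We choose the censorship with the same value of $\mathbb E[\min\{X,0\}]$. Jensen's inequality, applied once on each side of zero, shows that this censorship is weakly better at every $\beta\in[0,\infty]$ (Lemma 1). It then remains only to maximize an upper semicontinuous function on a compact interval (Theorem 1).

Sections 3 and 4 contain the entire proof. It uses no minimax theorem, duality, differentiation, or truncation, and it imports no result on persuasion. It also shows that the optimal pooled mass can be chosen in the interval identified by FHTW.

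**The other two theorems.** Section 5 and the appendices recover FHTW's Theorems 3 and 1. The proof of the universal guarantee exhibits an instance-independent rule: pool a fixed fraction of the mass that would be pooled for a fully rational user. The feasibility program for a known level turns out to be a first-order condition in one variable. Neither result is needed for the main theorem.

### 1.2 Related Work

**Quantal response.** Feng, Ho, and Tang (2024) introduced rationality-robust information design. They proved that censorship is optimal at a known level and obtained the factor $1/2$. The three robust optimality statements, the constant $\Gamma^*\approx0.8996$, and the parameterization by pooled mass are taken from FHTW.

**Censorship.** Gentzkow and Kamenica (2016) and Kolotilin, Mylovanov, Zapechelnyuk, and Li (2017) represent signals by convex functions, namely integrated distribution functions. Kolotilin, Mylovanov, and Zapechelnyuk (2022) characterize the objectives for which censorship is optimal under every prior.

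The idea of improving an arbitrary signal to a censorship is not ours. Dall'Ara (2024, Theorem 3) uses it for an atomless prior and receiver cutoff densities with a common peak. As we recall it, the working paper of Lipnowski, Ravid, and Shishkin (2019) constructs a censorship whose integrated distribution function crosses that of a given signal at the inflection point of the payoff. We have not rechecked the exact statement there.

Lemma 1 is a version of this construction. Our contribution is to observe that it settles the rationality-robust problem outright, and to prove it directly in a form that covers priors with atoms and the discontinuous response at $\beta=\infty$.

## 2. Preliminaries

**Environment.** State $i\in[m]$ has prior probability $\lambda_i>0$ and value $v_i$, where $v_1<\dots<v_m$. The value is the receiver's utility from action 0 minus her utility from action 1. The sender wants action 1. Let $V$ be the value of the realized state. A signaling scheme $\pi$ generates a signal $\sigma$ in an arbitrary measurable space and induces the posterior mean $X=\mathbb E[V\mid\sigma]$.

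**Quantal response.** A receiver of level $\beta\in[0,\infty]$ takes action 1 with probability $W_\beta(X)$, where

$$
W_\beta(x)=\frac1{1+e^{\beta x}}\quad(\beta<\infty),\qquad W_\infty(x)=\mathbf 1[x\le0].
$$

Write $\mathrm{Payoff}_\beta[\pi]=\mathbb E[W_\beta(X)]$ and $\mathrm{OPT}(\beta)=\sup_\pi\mathrm{Payoff}_\beta[\pi]$.

Call $f:\mathbb R\to\mathbb R$ *S-shaped* if it is concave on $(-\infty,0]$ and convex on $[0,\infty)$. Continuity is not required. Every $W_\beta$ is S-shaped. This includes $W_\infty$, which is constant on $(-\infty,0]$ and whose restriction to $[0,\infty)$ is the convex function $\mathbf 1[x=0]$.

We keep FHTW's standing assumption $v_1<0<v_m$. If it fails, Jensen's inequality makes either full pooling or full revelation optimal at all levels.

**Censorship signaling schemes.** Let $v:(0,1]\to\mathbb R$ be the quantile function of $V$, so that $v(u)=v_i$ when $\sum_{j<i}\lambda_j<u\le\sum_{j\le i}\lambda_j$. We may write $V=v(U)$ with $U$ uniform on $(0,1]$. The *censorship* $\pi^{(q)}$ with pooled mass $q$ sends one common signal when $U\le q$ and reveals the state otherwise. Define

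$$
L(q)=\int_0^q v(u)\,du,\qquad s(q)=\frac{L(q)}q .
$$

For $q>0$, the posterior mean $X_q$ of $\pi^{(q)}$ satisfies

$$
\mathbb E[f(X_q)]=q\,f(s(q))+\int_q^1f(v(u))\,du. \tag{1}
$$

We abbreviate $P_\beta(q)=\mathrm{Payoff}_\beta[\pi^{(q)}]$ and set

$$
q^{\rm NP}=\Pr[V\le0],\qquad q^{\rm FR}=\max\{q\in[0,1]:L(q)\le0\},\qquad I=[q^{\rm NP},q^{\rm FR}].
$$

We use three elementary facts.

- **(F1)** The function $L$ is continuous, attains its negative minimum at $q^{\rm NP}$, and is strictly increasing on $[q^{\rm NP},1]$. This follows from the sign of $v$.
- **(F2)** Every event $A$ of probability $p$ satisfies $\mathbb E[V\mathbf 1_A]\ge L(p)$. For $p>0$, take expectations in the pointwise inequality $(V-v(p))(\mathbf 1_A-\mathbf 1[U\le p])\ge0$. The case $p=0$ is trivial.
- **(F3)** For every $\beta\in[0,\infty]$, the function $P_\beta$ is continuous and positive on $I$. For finite $\beta$ this is clear from (1). For $\beta=\infty$, (1) gives $P_\infty(q)=q$ on $I$, because $s(q)\le0$ and $v(u)>0$ for $u>q$. In particular, $\mathrm{OPT}(\beta)>0$.

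## 3. Every Signaling Scheme Is Dominated by a Censorship

In this section we construct, for each scheme, a single censorship that improves on it at all rationality levels.

**Lemma 1.** *For every scheme $\pi$ with posterior mean $X$, there is $q\in I$ such that $\mathbb E[f(X)]\le\mathbb E[f(X_q)]$ for every S-shaped $f$. In particular,*

$$
\mathrm{Payoff}_\beta[\pi]\le P_\beta(q)\qquad\text{for all }\beta\in[0,\infty].
$$

**Proof overview.** A fully rational receiver earns a constant plus $-\mathbb E[\min\{X,0\}]$, and we choose $q$ to preserve this quantity. The first moment on each side of zero is then unchanged. On the concave side, the censorship gathers this moment into a single atom of weakly larger mass. On the convex side, it carries the moment with the highest states, fully revealed. Both changes help the sender.

*Proof of Lemma 1.* **Choice of $q$.** Let $A=\{X\le0\}$, $p=\Pr[A]$, and $a=\mathbb E[X\mathbf 1_A]$. Since $A$ is determined by the signal, $a=\mathbb E[V\mathbf 1_A]$. Also, $L(1)-a=\mathbb E[X\mathbf 1_{A^c}]\ge0$. Hence (F1) and (F2) give

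$$
L(q^{\rm NP})\le L(p)\le a\le\min\{0,L(1)\}.
$$

By (F1), there is a unique $q\in[q^{\rm NP},1]$ with $L(q)=a$. We have $q\le q^{\rm FR}$ because $a\le0$. We have $q\ge p$ because otherwise $L(p)>L(q)=a$.

Now fix an S-shaped $f$. After subtracting a constant, we may assume $f(0)=0$.

**Concave side.** Take the law of $X$ restricted to $A$ and add an atom of mass $q-p$ at $0$. The resulting measure on $(-\infty,0]$ has mass $q$ and first moment $a=q\,s(q)$. By Jensen's inequality,

$$
\mathbb E[f(X)\mathbf 1_A]\le q\,f(s(q)). \tag{2}
$$

**Convex side.** Let $c>0$ be the larger of $v(q)$ and the smallest positive state value. Since $q\ge q^{\rm NP}$, we have $v(u)\le c$ for $u\le q$ and $v(u)\ge c$ for $u>q$. Put

$$
k=\frac{f(c)}c,\qquad h(x)=\bigl(f(x)-kx\bigr)\,\mathbf 1[x>c].
$$

The function $f(x)-kx$ is convex on $[0,\infty)$ and vanishes at $0$ and $c$. It is therefore nonpositive on $[0,c]$, and nonnegative and nondecreasing on $[c,\infty)$. It follows that $h$ is nonnegative and convex on $\mathbb R$, and that $f(x)\le kx+h(x)$ for $x\ge0$, with equality for $x\ge c$. Thus

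$$
\begin{aligned}
\mathbb E[f(X)\mathbf 1_{A^c}]
&\le k\,\mathbb E[X\mathbf 1_{A^c}]+\mathbb E[h(X)]\\
&\overset{(a)}{\le} k\bigl(L(1)-L(q)\bigr)+\mathbb E[h(V)]\\
&\overset{(b)}{=}\int_q^1\bigl(k\,v(u)+h(v(u))\bigr)\,du
\overset{(c)}{=}\int_q^1f(v(u))\,du.
\end{aligned} \tag{3}
$$

Here (a) uses $L(q)=a$ and Jensen's inequality for $X=\mathbb E[V\mid\sigma]$. Step (b) holds because $h(v(u))=0$ for $u\le q$. Step (c) holds because $v(u)\ge c$ for $u>q$.

Adding (2) and (3) and comparing with (1) proves the lemma. ∎

## 4. Robust Optimality Follows from Dominance

We now prove the main theorem. We use FHTW's sign convention for regret, under which all three objectives are maximized.

**Definition 1.** The *worst-case ratio*, *worst-case payoff*, and *worst-case regret* of a scheme $\pi$ are, respectively,

$$
\Gamma[\pi]=\inf_{\beta\in[0,\infty]}\frac{\mathrm{Payoff}_\beta[\pi]}{\mathrm{OPT}(\beta)},\qquad
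\inf_{\beta\in[0,\infty]}\mathrm{Payoff}_\beta[\pi],\qquad
\inf_{\beta\in[0,\infty]}\bigl(\mathrm{Payoff}_\beta[\pi]-\mathrm{OPT}(\beta)\bigr).
$$

**Theorem 1** (FHTW, Theorem 2, in a more general form). *For every instance, each objective in Definition 1 is maximized over all signaling schemes by a censorship with pooled mass in $I$. The same holds for every objective of the form*

$$
J[\pi]=\inf_{\beta\in\mathcal B}\,g_\beta\bigl(\mathrm{Payoff}_\beta[\pi]\bigr),
$$

*where $\mathcal B\subseteq[0,\infty]$ is nonempty and each $g_\beta$ is continuous and nondecreasing.*

*Proof.* By (F3), the map $q\mapsto J[\pi^{(q)}]$ is an infimum of continuous functions on the compact interval $I$. It is therefore upper semicontinuous and has a maximizer $q^*$. For any scheme $\pi$, Lemma 1 supplies $q\in I$ with

$$
J[\pi]\le J[\pi^{(q)}]\le J[\pi^{(q^*)}].
$$

The three criteria are the cases $\mathcal B=[0,\infty]$ with $g_\beta(y)=y/\mathrm{OPT}(\beta)$, $g_\beta(y)=y$, and $g_\beta(y)=y-\mathrm{OPT}(\beta)$. ∎

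**A known rationality level.** Taking $\mathcal B=\{\beta\}$ and $g_\beta(y)=y$ gives

$$
\mathrm{OPT}(\beta)=\max_{q\in I}P_\beta(q). \tag{4}
$$

At $\beta=\infty$ the maximizer is $q^{\rm FR}$. Appendix A derives FHTW's feasibility program from (4).

**Why hedging does not help.** Suppose the sender publicly draws a pooled mass $\tilde q\in I$ at random. The resulting scheme has $\mathbb E[\min\{X,0\}]=\mathbb E[L(\tilde q)]$. By the proof of Lemma 1, it is dominated by the single censorship with $L(q)=\mathbb E[L(\tilde q)]$. In other words, on $I$ every $P_\beta$ is a concave function of the coordinate $L(q)$. This explains the single-peakedness that FHTW obtain by analyzing derivatives.

## 5. One Pooling Rule Gives the Universal Guarantee

In this section we recover FHTW's tight bounds on the worst-case ratio. For $t,z\ge0$, define

$$
N_t(z)=\frac{W_1(-tz)+t\,W_1(z)}{1+t},\qquad
M(z)=\max_{0\le t\le1/2}N_t(z),\qquad
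\gamma(t)=\inf_{z\ge0}\frac{N_t(z)}{M(z)}.
$$

FHTW's constant is $\Gamma^*=\sup_{0\le t\le1/2}\gamma(t)$, which they evaluate numerically as approximately $0.8996$. We work with the exact definition.

**Theorem 2** (FHTW, Theorem 3, with an explicit policy). *For every instance and every $t\in[0,1/2]$, the censorship with pooled mass $q^{\rm FR}/(1+t)$ has worst-case ratio at least $\gamma(t)$. Consequently:*

1. *the optimal censorship for a fully rational receiver has worst-case ratio at least $1/2$;*
2. *the maximin optimal ratio is at least $\Gamma^*$.*

*Both bounds hold with equality for $\lambda=(2/3,1/3)$ and $v=(-1,2)$.*

We need the following facts about the logistic function, which are proved in Appendix B.

**Lemma 2.** *For all $t,z\ge0$ we have $N_t(z)\le M(z)$. Moreover, $\gamma(0)=1/2$ and $\gamma(t)\le1/(1+t)$.*

**Proof overview.** We follow FHTW in splitting cases according to which scheme pools more, and in bounding the intermediate states by a chord. The change is the endpoint $b$ of the chord, which we read off from the candidate's pooling signal. This choice removes the reduction to instances with non-positive prior mean, the correction terms for that mean, and the optimization over prior mass ratios.

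*Proof of Theorem 2.* Write $r=q^{\rm FR}$ and $q=r/(1+t)$. Fix $\beta$, write $W=W_\beta$, and use (4) to choose $q'\in I$ with $P_\beta(q')=\mathrm{OPT}(\beta)$. We show that $P_\beta(q)/P_\beta(q')\ge\gamma(t)$.

**Case 1: $q'\ge q$.** This case includes $\beta=\infty$, where $q'=r$. We have $s(q')\ge s(q)$ and $q'\le(1+t)q$. Since $W$ is nonnegative and nonincreasing, (1) gives $P_\beta(q')\le(1+t)P_\beta(q)$. Lemma 2 finishes this case.

**Case 2: $q'<q$ and $t=0$.** Let $\rho=\int_r^1W(v(u))\,du$. Since $s(r)\le0$ and $W\le1$, we have $P_\beta(r)\ge r/2+\rho$ and $P_\beta(q')\le r+\rho$. The ratio is at least $1/2=\gamma(0)$.

**Case 3: $q'<q$ and $t>0$.** Here $\beta<\infty$ and $v(u)>0$ for $u>q'$. Let $b=-L(q)/(r-q)$, so that $s(q)=-tb$. Because $L(r)\le0$,

$$
b\ \ge\ \frac1{r-q}\int_q^rv(u)\,du\ \ge\ v(q)>0 .
$$

Jensen's inequality on $(q,r]$ and the monotonicity of $W$ then show that

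$$
\rho:=\int_q^1W(v(u))\,du-(r-q)W(b)\ \ge0.
$$

Since $r-q=tq$, equation (1) becomes

$$
P_\beta(q)=r\,N_t(\beta b)+\rho. \tag{5}
$$

For $u\in(q',q]$ we have $0<v(u)\le b$. Put $\mu=(L(q)-L(q'))/b$, which lies in $[0,q-q']$. Bounding $W$ by its chord on $[0,b]$ gives

$$
\int_{q'}^qW(v(u))\,du\le\mu\,W(b)+(q-q'-\mu)\,W(0).
$$

Let $t'=(r-q+\mu)/q'$. Then $s(q')=(L(q)-\mu b)/q'=-t'b$, and hence

$$
P_\beta(q')\le q'(1+t')\,N_{t'}(\beta b)+(q-q'-\mu)\,N_0(\beta b)+\rho\le r\,M(\beta b)+\rho. \tag{6}
$$

The last step uses Lemma 2 and the fact that the two coefficients are nonnegative and sum to $r$. Since $\rho\ge0$ and $N_t\le M$, (5) and (6) yield

$$
\frac{P_\beta(q)}{P_\beta(q')}\ge\frac{N_t(\beta b)}{M(\beta b)}\ge\gamma(t).
$$

Part 1 is the case $t=0$. Part 2 follows by taking the supremum over $t$.

**Tightness.** In the two-state instance, $I=[2/3,1]=\{1/(1+t):0\le t\le1/2\}$. For $q=1/(1+t)$ we have $s(q)=-2t$. For finite $\beta$, it follows that $P_\beta(q)=N_t(2\beta)$ and, by (4), that $\mathrm{OPT}(\beta)=M(2\beta)$. Thus $\Gamma[\pi^{(q)}]\le\gamma(t)$, and equality holds by the bound just proved. At $t=0$ this ratio is $1/2$. By Theorem 1, the maximin optimal ratio is $\sup_t\gamma(t)=\Gamma^*$. ∎

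## 6. Conclusions and Future Directions

Censorship is robustly optimal because all quantal response curves switch from concave to convex at the same point. Matching one moment at that point produces a censorship that improves on a given scheme at every rationality level, so the choice of robustness criterion affects only the pooled mass.

Lemma 1 uses neither the logit formula nor its symmetry. It therefore also applies to probit response, and to a sender who is unsure which S-shaped response model is correct. The argument does rely on the common inflection point. A natural next question is which schemes are undominated when the receiver also has an unknown bias that moves this point.

## Appendix A. The Optimal Censorship at a Known Rationality Level

**Proposition 1** (FHTW, Theorem 1). *For finite $\beta$, some optimal scheme is a censorship with pooled mass $q=\sum_{i<\ell}\lambda_i+\theta\lambda_\ell$, where $\theta\in[0,1]$, $s=s(q)\le0$, and some $s^\dagger\ge0$ satisfies*

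$$
W_\beta(s^\dagger)=W_\beta(s)+W_\beta'(s)(s^\dagger-s),\qquad
v_\ell=\max\{v_i:v_i\le s^\dagger\},\qquad
(1-\theta)(s^\dagger-v_\ell)=0.
$$

*For $\beta=\infty$, where FHTW read this program as describing $q^{\rm FR}$, the censorship with pooled mass $q^{\rm FR}$ is optimal.*

*Proof.* The case $\beta=\infty$ was noted after (4). For $\beta=0$ every scheme is optimal, and we take $q=q^{\rm NP}$, $\theta=1$, and $s^\dagger=0$.

Let $0<\beta<\infty$, and let $q\in I$ attain (4). Then $q$ also maximizes $P_\beta$ on $(0,1]$. Put $s=s(q)\le0$ and

$$
D(y)=W_\beta(s)+W_\beta'(s)(y-s)-W_\beta(y).
$$

By (1), the left derivative of $P_\beta$ at $q$ is $D(v(q))$, which must be nonnegative. If $q<1$, the right derivative is $D(v(q+))$, which must be nonpositive.

If $s=0$, then $v(q)>0$, and strict convexity gives $D(v(q))<0$, a contradiction. So $s<0$, and strict concavity gives $D(0)>0$. On $[0,\infty)$ the function $D$ is concave and tends to $-\infty$. It therefore has a unique zero $s^\dagger>0$ there, is positive before it, and is negative after it.

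The derivative conditions now give $v(q)\le s^\dagger$ and, if $q<1$, also $s^\dagger\le v(q+)$, since $v(q+)>0$. Hence every state with value below $s^\dagger$ is fully pooled, and every state with value above $s^\dagger$ is fully revealed. Let $\ell$ be the highest state with $v_\ell\le s^\dagger$, and let $\theta$ be its pooled fraction. Then $\theta=1$ unless $v_\ell=s^\dagger$, and $D(s^\dagger)=0$ is the tangency equation. ∎

## Appendix B. Proof of Lemma 2

For the first claim, it suffices to show that $N_t(z)$ is nonincreasing in $t\ge1/2$. With $y=z/2$,

$$
N_t(z)=\frac12+\frac{\tanh(ty)-t\tanh y}{2(1+t)}.
$$

The derivative in $t$ has the sign of

$$
K(t)=(1+t)\,y\,\operatorname{sech}^2(ty)-\tanh(ty)-\tanh y.
$$

We have $K'(t)=-2(1+t)y^2\operatorname{sech}^2(ty)\tanh(ty)\le0$, so it is enough to check that $K(1/2)\le0$. Indeed,

$$
2\cosh^2(y/2)\cosh y\cdot K(1/2)=3y\cosh y-\sinh2y-\sinh y=\sum_{n\text{ odd}}\bigl(3n-2^n-1\bigr)\frac{y^n}{n!}\le0,
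$$

because $3n\le2^n+1$ for every odd $n\ge1$.

For the remaining claims, note that $N_t(z)\to1/(1+t)$ as $z\to\infty$ for each fixed $t>0$. Since $t$ can be arbitrarily small and $M\le1$, it follows that $M(z)\to1$. Hence $\gamma(t)\le1/(1+t)$ for $t>0$. Finally, $N_0\equiv1/2$ gives $\gamma(0)=1/2$. ∎
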